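# Energy, Entropy and the Lifetime of Horizons under the Ricci Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci flow acts on time symmetric initial data for general relativity and preserves the energy condition $R\ge0$. Samuel and Roy Chowdhury showed that the area $\mathcal A$ and Hawking mass $\mathcal M_H$ of a closed surface then obey $\frac{d}{d\tau}\mathcal A^{3/2}\le-24\pi^{3/2}\mathcal M_H$. Schwarzschild space attains this bound, but only at the initial instant. We first treat spherical symmetry and find the bound on horizon area that is sharp at all times: it is the throat area of the flowing Schwarzschild metric. We then drop symmetry and multiply the right side of the inequality by $1+f$, where $f$ is an explicit function of $\tau\mathcal M_H/\mathcal A^{3/2}$ which rises from $0$ to $1$. It follows that a non-contractible sphere of area $16\pi m^2$ forces a singularity before $\tau=3m^2$, in place of the known $4m^2$, while Schwarzschild space survives beyond $8m^2/3$. Without symmetry, we also show that the Schwarzschild horizon is extremal to all orders in $\tau$, and we prove a Penrose inequality which grows stronger along the flow.

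## I. Introduction

An asymptotically flat three-metric with scalar curvature $R\ge0$ is a time symmetric initial data set with non-negative energy density. Its ADM mass $M$ is its energy, and the area of its outermost minimal surface measures the entropy of its black holes. The Ricci flow [1] preserves $R\ge0$ and conserves $M$ [2,3], but it changes areas. Samuel and Roy Chowdhury [4] proved that every closed surface satisfies

$$\frac{d}{d\tau}\mathcal A^{3/2}\le-24\pi^{3/2}\mathcal M_H .\tag{1}$$

For a minimal sphere this reads $d\mathcal A/d\tau\le-4\pi$. That estimate goes back to Hamilton [5] and underlies the finite extinction argument of Colding and Minicozzi [6]. Balehowsky and Woolgar [7] applied it to asymptotically flat spaces. When $R\ge0$, their bound shows that a non-contractible sphere of area $\mathcal A$ forces a singularity by $\tau=\mathcal A/4\pi$. Oliynyk and Woolgar [3] proved that spherically symmetric data without horizons flow to flat space, and Li [8] used the flow with surgery to reprove the positive mass theorem. The flow of Schwarzschild space and related wormholes has been studied numerically [7,9]. We know of no published improvement of (1), or of the constant $1/4\pi$, under the hypothesis $R\ge0$.

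There is room for improvement, because the flow creates scalar curvature and (1) discards it. A surface of positive Hawking mass lies in a curved region, so the discarded term cannot stay small. We measure this effect with a pinching estimate of Hamilton–Ivey type [5,10]. Under the same hypotheses as (1), we obtain

$$\frac{d}{d\tau}\mathcal A^{3/2}\le-24\pi^{3/2}\mathcal M_H\,\big[1+f(x)\big],\qquad x=\frac{16\pi^{3/2}\,\tau\,\mathcal M_H}{\mathcal A^{3/2}} .\tag{2}$$

Here $f=0$ for $x\le0$, and for $x\ge0$ it is given parametrically by

$$f=1-\frac2z,\qquad x=\frac{z\,(4e^{z-2}-z-2)}{2(1+z)^2},\qquad z\ge2 .\tag{3}$$

The function $f$ starts with slope $3/2$ and increases to $1$. Neither value can be raised.

For horizons we go further and compare directly with the Ricci flow of Schwarzschild space. In spherical symmetry, that flow has the largest horizon at every time, for a given initial horizon area. Without symmetry, the same is true to all orders in $\tau$. Finally, every component of the outermost horizon at time $\tau$, whether or not it was present initially, satisfies

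$$16\pi M^2\ \ge\ \mathcal A\,\exp\int_0^{4\pi\tau/\mathcal A}\frac{2f(x)}{3-f(x)}\,\frac{dx}{x}\ =\ \mathcal A+4\pi\tau+O(\tau^2/\mathcal A).\tag{4}$$

At $\tau=0$ this is the Penrose inequality of Huisken and Ilmanen [11], which Bray [12] extended to the total area.

Section II recalls the flow and proves the pinching estimate. Section III relates that estimate to the Hawking mass. Section IV treats spherical symmetry. Section V derives (2) and its consequences for general horizons. Section VI proves (4), and Section VII says what remains open.

## II. The Ricci Flow

Throughout, $(\Sigma,h_{ab})$ is a smooth, complete, connected, orientable three-manifold without boundary, with finitely many asymptotically flat ends. In each end $h_{ab}-\delta_{ab}=O(1/r)$, and each derivative decays one power faster. The scalar curvature is non-negative and integrable. The metric and scalar curvature evolve by

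$$\partial_\tau h_{ab}=-2R_{ab},\qquad \partial_\tau R=\Delta R+2R_{ab}R^{ab}.\tag{5}$$

There is a unique maximal solution on $[0,T)$ whose curvature is bounded on compact subintervals. If $T$ is finite, the curvature is unbounded as $\tau\to T$ [13]. The solution keeps $R\ge0$, is asymptotically flat uniformly on compact subintervals, and has constant ADM mass [2,3,8].

*A convex function:* For $z\ge2$ put

$$u=1+z,\qquad P=4e^{z-2}-z-2,\qquad G=\frac{P}{2u^2},$$

so that $x=zG$ in (3). Since $P_z=P+u$, we have

$$2u\,G_z=1+2(z-1)G .\tag{6}$$

Thus $G$ and $x$ increase from $0$ to $\infty$, and we may regard $G$ as a function of $x$. Its inverse has slope $dx/dG=z+G/G_z\ge2$. The $z$-derivative of this slope has the sign of

$$\tfrac12P^3\,(1/G)_{zz}=(2z^2-u^2)P^2+(3z-2)u^2P+2u^4 .$$

For $z\ge3$ every term is positive. For $2\le z\le3$ we have $2z^2-u^2\ge-1$ and $P<6$, so the sum is again positive. Hence $G(x)$ is concave, with $0<G'(x)\le\frac12$. Multiplying $G_z$ and $x_z$ by $2uG$ and using (6) gives

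$$G'(x)\,(x+2x^2+2G^2)=G+2xG-2G^2 .\tag{7}$$

Now let $F(x)=xf(x)$. This equals $x-2G(x)$ for $x\ge0$ and vanishes for $x\le0$. It is convex and $C^1$ on the whole line, with $0\le F'<1$. Expanding (3) at $z=2$ gives $f=\frac32x+O(x^2)$ for $x\ge0$.

*Scalar curvature under Ricci flow:* Let $\lambda\ge\mu\ge\nu$ be the principal sectional curvatures, so that $R=2(\lambda+\mu+\nu)$. We use Hamilton's maximum principle for systems, in its form for time dependent sets and complete flows of bounded curvature [14]. It applies to a condition on the curvature operator that is rotation invariant, convex at each $\tau$, and closed jointly in the curvature and $\tau$. Such a condition is preserved by the flow if it is preserved by the ordinary differential equations

$$\frac{d\lambda}{d\tau}=2(\lambda^2+\mu\nu)\quad\text{and cyclic permutations.}$$

Consider the condition $w\ge0$, where $w=R/2-F(\tau\lambda)/\tau$. The function $w$ extends continuously to $\tau=0$, where it equals $R/2$. The condition is convex, because $\lambda$ is a convex function of the curvature operator and $F$ is convex and non-decreasing.

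The ordinary differential equations preserve $R\ge0$, so a nonzero solution has $\lambda>0$. Write $\tau\lambda=x$, $\tau\mu=-g+d$ and $\tau\nu=-g-d$. Then $\tau w=2(G(x)-g)$, and

$$\tau\frac{dx}{d\tau}=x+2x^2+2g^2-2d^2,\qquad \tau\frac{dg}{d\tau}=g+2xg-2g^2-2d^2 .$$

With (7) these give

$$\frac{dw}{d\tau}=\frac{2x-2(1+G')(G+g)}{\tau}\,w+\frac{4(1-G')\,d^2}{\tau^2}.$$

The last term is non-negative. The coefficient of $w$ is locally bounded, including at $\tau=0$, since $x$, $g$ and $G$ are $O(\tau)$. So $w\ge0$ is preserved. Every sectional curvature $k$ is at most $\lambda$, and we arrive at

$$R\ \ge\ \frac2\tau F(\tau k)\ =\ 2k\,f(\tau k).\tag{8}$$

The method is that of Hamilton and Ivey [5,10]. Their estimate is $R\ge2|\nu|(\log(2\tau|\nu|)-3)$ for $\nu<0$, and it adds nothing to $R\ge0$ until $\tau|\nu|>e^3/2$. The estimate (8) acts from the first instant.

*An elementary lower bound:* We will also need

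$$f(x)\ge\frac{5x}{4+8x}\qquad(x\ge0).\tag{9}$$

With $\zeta=z-2$, this is equivalent to

$$4e^\zeta(20+4\zeta-3\zeta^2)\le80+108\zeta+40\zeta^2+5\zeta^3 .$$

The coefficient of $\zeta^n$ on the left is $4(20+7n-3n^2)/n!$, which is negative for $n\ge5$. The right side therefore exceeds the left by at least

$$\zeta\Big[12+\big(\tfrac23\zeta^4-\tfrac{13}3\zeta^2\big)+\big(\tfrac14\zeta^5-4\zeta\big)\Big].$$

The two inner brackets have minima $-169/24>-7.1$ and $-(16/5)^{5/4}>-4.3$. This proves (9).

## III. Geometric Quantities

We use the notation of [4]. Let $S$ be a closed surface with intrinsic scalar curvature $\mathcal R$, mean curvature $K$ (the trace of the extrinsic curvature) and shear $\sigma_{ij}$. Its compactness and Hawking mass are

$$C=\int_S(2\mathcal R-K^2)\,dA,\qquad \mathcal M_H=\frac{\sqrt{\mathcal A}}{64\pi^{3/2}}\,C .\tag{10}$$

The variable in (2) is $x=\tau C/4\mathcal A$. A minimal sphere has $C=16\pi$.

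Let $k$ be the sectional curvature of $\Sigma$ on the tangent planes of $S$. The Gauss equation gives

$$\int_Sk\,dA=\frac C4+\frac12\int_S|\sigma|^2\,dA .\tag{11}$$

The trace of the Ricci tensor along $S$ is $k+R/2$. For a fixed surface we therefore have the identity of [4],

$$\frac{d\mathcal A}{d\tau}=-\frac C4-\frac12\int_S\big(R+|\sigma|^2\big)\,dA .\tag{12}$$

By (11), the mean value of $\tau k$ on $S$ is at least $x$. We integrate (8) over $S$ and apply Jensen's inequality to the convex, non-decreasing function $F$. The result is

$$\int_SR\,dA\ \ge\ \frac{2\mathcal A}{\tau}F(x)\ =\ \frac C2\,f(x).\tag{13}$$

Thus at positive times a surface of positive Hawking mass carries a definite mean energy density.

## IV. Spherical Symmetry

Let $\Sigma$ be $\mathbb R^3$ or $\mathbb R\times S^2$, with metric $ds^2+r^2d\Omega^2$, where $s$ increases towards the chosen end. Put $p=r_s$. At a fixed point of $\Sigma$,

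$$r_\tau=r_{ss}-\frac{1-p^2}{r},\qquad \partial_\tau(ds)=\frac{2r_{ss}}r\,ds,\qquad R=\frac{2(1-p^2)}{r^2}-\frac{4r_{ss}}r .\tag{14}$$

Following Angenent and Knopf [15], put $\alpha=rr_{ss}+1-p^2$. Differentiating (14) gives

$$p_\tau=p_{ss}+\frac{(1-p^2)p}{r^2},\qquad \alpha_\tau=\alpha_{ss}-\frac{2p}r\alpha_s-\frac{4p^2}{r^2}\alpha .\tag{15}$$

We scale the data so that the outermost minimal sphere initially has radius $1$.

*The Schwarzschild flow:* A bar will denote the flow of the two-ended Schwarzschild space whose throat initially has radius $1$. Let $T_S$ be its lifetime. The flow is symmetric under reflection in the throat $s=0$. The maximum principle applied to (15) gives $0\le\bar p\le1$ for $s\ge0$, and $|\bar\alpha|\le3/2$. So the throat radius $\rho(\tau)$ is the minimum of $\bar r$, and the curvature is bounded by a constant times $\rho^{-2}$.

At the throat $\bar r_{ss}\ge0$ and $\bar R\ge0$, so (14) gives

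$$-2\le\frac{d\rho^2}{d\tau}\le-1,\tag{16}$$

with the value $-1$ at $\tau=0$. Hence $T_S$ is finite, and the curvature bound shows that $\rho\to0$ as $\tau\to T_S$. We set $\rho=0$ for $\tau\ge T_S$.

*A choice of radial co-ordinate:* The areal radius is not a co-ordinate at a horizon. Proper distance is one, but it introduces a nonlocal term that depends on derivatives of $r$. We use instead

$$dy=r^{-\beta}ds,\qquad\beta=\sqrt2 .$$

This exponent satisfies $(2-\beta)(1+\beta)=\beta$, so (14) gives

$$\partial_\tau(r^{-\beta}ds)=\Big[(2-\beta)\,\partial_s\big(r^{-\beta-1}p\big)+\beta r^{-\beta-2}\Big]ds .$$

We measure $y$ from a reference sphere $S_\tau$, which starts at the horizon and moves with proper velocity $-(2-\beta)p/r$. This motion cancels the boundary term at $S_\tau$, leaving

$$y_\tau=(2-\beta)r^{-\beta-1}p+\beta\int_0^yr^{-2}\,dy .$$

Put $v=\log r$. Then $v_y=r^{\beta-1}p$ and $r^{-2\beta}v_{yy}=r_{ss}/r+(\beta-1)p^2/r^2$. At fixed $y$, the flow becomes

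$$v_\tau=e^{-2\beta v}v_{yy}-e^{-2v}-\beta v_y\int_0^ye^{-2v}\,dy .\tag{17}$$

The integral contains no derivatives of $v$.

The co-ordinate ranges over an interval $-Y_-<y<Y_+$. Since $\beta>1$, a regular centre has $Y_-=\infty$. At an asymptotically flat end $Y_\pm$ is finite, $v\to\infty$, and

$$\frac{dY_\pm}{d\tau}=\beta\,\Big|\int_0^{\pm Y_\pm}e^{-2v}\,dy\Big| .\tag{18}$$

For the Schwarzschild flow, $S_\tau$ is the throat, $Y_\pm=\bar Y$, and $y\,\bar v_y\ge0$.

*The energy condition:* Let $\gamma=\frac32-\beta$, which is positive. By (14), the condition $R\ge0$ reads

$$(r^\gamma)_{yy}\le\frac\gamma2\,r^{\beta-1/2}.$$

Equality holds for the initial Schwarzschild metric, and the right side increases with $r^\gamma$. At $\tau=0$, the functions $r^\gamma$ and $\bar r^\gamma$ have the same value and slope at $y=0$. Integrating twice and applying Gronwall's inequality to the positive part of their difference gives $r\le\bar r$ where both are defined. Since $r\to\infty$ at a finite endpoint, we have at $\tau=0$

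$$Y_\pm\ge\bar Y,\qquad v\le\bar v\quad\text{for }|y|<\bar Y .\tag{19}$$

*A comparison principle:* We show that (19) persists while both $v$ and $\bar v$ are defined. The argument also applies to subsolutions, by which we mean functions that satisfy (17) with $\le$ and (18) with $\ge$.

First replace $\bar v$ by the Schwarzschild flow of initial throat radius $l>1$, which is $\log l+\bar v(l^{\beta-1}y,\tau/l^2)$. Both inequalities in (19) are then initially strict. As long as $D=\bar v-v\ge0$, equation (18) shows that $Y_\pm-\bar Y$ does not decrease. So $D\to+\infty$ as $|y|\to\bar Y$, uniformly on compact time intervals, and a first failure of strictness must be an interior zero of $D$.

Subtracting the equations gives

$$D_\tau\ge e^{-2\beta v}D_{yy}-\beta D_y\int_0^ye^{-2v}dy+c_0D+\beta\bar v_y\int_0^y\big(e^{-2v}-e^{-2\bar v}\big)dy,$$

where $c_0$ is locally bounded. The last term is non-negative, because $y\bar v_y\ge0$ and $v\le\bar v$. By the strong maximum principle, an interior zero would make $D$ vanish on a whole time slice, which is impossible. Letting $l\to1$ proves (19). At $y=0$ it gives

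$$r(S_\tau)\le\rho(\tau).\tag{20}$$

If equality holds at some $0<\tau<T_S$, the strong maximum principle with $l=1$ gives $D\equiv0$ up to that time. The data are then Schwarzschild.

The reference sphere cannot escape to infinity. If it reaches the centre of $\mathbb R^3$, we keep it there. If $T>T_S$, then (20) forces this to happen by time $T_S$, and in particular $\Sigma=\mathbb R^3$. With this convention (20) holds on all of $[0,T)$.

*Area of the outermost horizon:* It remains to pass from $S_\tau$ to the horizon. By (14), the function $B=r^2+2\tau$ solves $B_\tau=B_{ss}$. Fix $0<\tau_1<T$, and let $c$ be the maximum of $B$ on the spheres $S_\tau$ with $\tau\le\tau_1$. By (16) and (20),

$$c\le\rho(\tau_1)^2+2\tau_1 .$$

For $\tau_1<T_S$ this is strict unless the data are Schwarzschild.

We claim that $B(s)\le\max\{c,B(s')\}$ whenever $s\le s'$ lie outside $S_\tau$ and $\tau\le\tau_1$. If not, then for small $\epsilon>0$ the function

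$$B(s)-\max\{c,B(s')\}-\epsilon\tau$$

has a positive maximum. It is attained, because $B$ increases with $s$ near infinity. At the maximum, $s<s'$ and $s$ lies strictly outside $S_\tau$. Also $\tau>0$, because $S_0$ is outermost. We may choose $s'$ to minimise $B$ on $[s,\infty)$. Then $s$ is a local maximum of $B$ and $s'$ is a local minimum, so $B_\tau(s)\le0\le B_\tau(s')$. The function was therefore larger slightly earlier, a contradiction.

It follows that, outside $S_\tau$, the set $B>c$ is a half-line on which $p\ge0$. The strong maximum principle for (15) gives $p>0$ there. So every minimal sphere outside $S_{\tau_1}$ has $B\le c$. If instead the outermost minimal sphere lies on or inside $S_{\tau_1}$, then $r$ increases from it to $S_{\tau_1}$, and again $B\le c$.

For $\tau_1\ge T_S$ this leaves no minimal sphere at all. Spherically symmetric, asymptotically flat data on $\mathbb R^3$ without minimal spheres flow forever and converge to flat space [3]. Restoring the scale, we have the following result.

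*Suppose that spherically symmetric data have an outermost horizon of area $16\pi m^2$. Let $\bar{\mathcal A}(\tau)$ and $T_S$ be the throat area and lifetime of the flow of Schwarzschild space of mass $m$. Then the outermost horizon, whenever it exists, satisfies*

$$\mathcal A(\tau)\le\bar{\mathcal A}(\tau).\tag{21}$$

*Equality at one positive time implies that the data are Schwarzschild. There is no horizon for $\tau\ge T_S$. Either $T\le T_S$, or the flow exists forever and converges to flat space.*

*Lifetime of Schwarzschild space:* A subsolution bounds $T_S$ from below. Return to unit radius and take

$$r^2=b+\kappa s^2,\qquad \dot b=2\kappa-2,\qquad\dot\kappa=-4\kappa^2/b,\qquad b(0)=1,\quad\kappa(0)=\tfrac12 .$$

Initially $R=2p^2/r^2\ge0$, so (19) holds. Put $s=\sqrt{b/\kappa}\,\sinh\theta$ and $L=b^{(1-\beta)/2}\kappa^{-1/2}$. Then

$$v=\tfrac12\log b+\log\cosh\theta,\qquad y=L\int_0^\theta\cosh^{1-\beta}\theta\,d\theta .$$

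The right side of (17) minus the left side equals $Lv_yJ/b$, where

$$J=\int_0^\theta\Big(\frac{b\dot L}L-\beta\,\mathrm{sech}^2\theta\Big)\cosh^{1-\beta}\theta\,d\theta+\tanh\theta\,\cosh^{1-\beta}\theta\,\big[1-\kappa-(2-\beta)\kappa\,\mathrm{sech}^2\theta\big].$$

Since $b\dot L/L=(1-\beta)(\kappa-1)+2\kappa$, differentiation gives

$$J_\theta=2\kappa\,(1-\mathrm{sech}^4\theta)\cosh^{1-\beta}\theta\ge0 .$$

Hence $v_yJ\ge0$, which is the required inequality in (17). The limit $J(\infty)\ge0$ is the required inequality in (18). The comparison principle now gives $\rho^2\ge b$, so $T_S$ is at least the time at which $b$ vanishes.

With $w=1/(2\kappa)-1$ we have $\dot w=2/b$ and $b=\sqrt{1+w}\,e^{-w}$. Integration by parts and Jensen's inequality give

$$T_S\ge\frac12\int_0^\infty\sqrt{1+w}\,e^{-w}dw=\frac12+\frac14\int_0^\infty\frac{e^{-w}\,dw}{\sqrt{1+w}}\ge\frac12+\frac1{4\sqrt2}>\frac23 .$$

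For mass $m$ the unit of time is $4m^2$, so

$$T_S>\tfrac83\,m^2 .\tag{22}$$

## V. Area under Ricci Flow

From here on we assume no symmetry. Substituting (13) in (12) and dropping the shear, we find that every closed surface, embedded or immersed, satisfies

$$\frac{d\mathcal A}{d\tau}\le-\frac C4\Big[1+f\Big(\frac{\tau C}{4\mathcal A}\Big)\Big].\tag{23}$$

Multiplying by $\frac32\sqrt{\mathcal A}$ gives (2), the main inequality of this paper. It is strictly stronger than (1) whenever $\tau>0$ and $\mathcal M_H>0$.

The Schwarzschild flow tests both ends of the range of $x$. On its symmetry spheres, $R_{ab}R^{ab}=\frac32k^2$ initially, so $R=3\tau k^2+O(\tau^2)$ by (5). The two sides of (23) then differ by $O(\tau^2)$, and the slope $3/2$ cannot be raised. At the throat, $x\to\infty$ as $\tau\to T_S$, while $d\mathcal A/d\tau\ge-8\pi$ by (16). So the limit $1$ cannot be raised either.

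*Lifetime of horizons:* Consider a smooth family of minimal spheres. Their motion does not change the area to first order, so (23) gives

$$\frac{d\mathcal A}{d\tau}\le-4\pi\big[1+f(4\pi\tau/\mathcal A)\big].\tag{24}$$

Put $U=\tau+\mathcal A/4\pi$ and $\xi=\tau/U$, so that $0\le\xi<1$. By (9), $\dot U\le-5\xi/(4+4\xi)$. With $q(\xi)=5\xi/(4+4\xi+5\xi^2)$, it follows that

$$\frac d{d\tau}\Big[\log U+\int_0^\xi q\Big]=\frac{(1-\xi q)\dot U+q}{U}\le0 .$$

Therefore $\tau=\xi U\le U(0)\,\xi\exp(-\int_0^\xi q)$. The right side increases with $\xi$, because $\xi q<1$. Evaluating it at $\xi=1$ gives

$$\tau\le\frac2{\sqrt{13}}\,e^{\frac12\arctan\frac23}\;\frac{\mathcal A(0)}{4\pi}<0.745\,\frac{\mathcal A(0)}{4\pi}.\tag{25}$$

When $\Sigma$ contains a non-contractible sphere, no smooth family is needed. Fix $T'<T$ and cut off the ends along large co-ordinate spheres that stay convex on $[0,T']$. Let $\mathcal A(\tau)$ be the least area of a non-contractible sphere in the remaining compact region. By Meeks and Yau [16], this area is attained by a minimal sphere which is embedded or double covers an embedded projective plane.

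The function $\mathcal A(\tau)$ is positive and Lipschitz, since the curvature is bounded on $[0,T']$. Holding a minimiser fixed shows that it obeys (24) almost everywhere. So (25) bounds $T'$, and hence $T$. Together with (22), this proves the following.

*If the initial data contain a non-contractible sphere of area $16\pi m^2$, then $T<3m^2$. The constant $3$ cannot be replaced by $8/3$.*

There is also a bound by the energy. The exterior region of an end of mass $M$ is diffeomorphic to $\mathbb R^3$ minus finitely many balls, and each boundary sphere has area at most $16\pi M^2$ [11]. If the large spheres of the end are not contractible in $\Sigma$, then one of these boundary spheres is not contractible. In that case $T<3M^2$.

*Extremality of the Schwarzschild horizon:* It was conjectured in [4] that only Schwarzschild spheres saturate (1). Saturation at one instant is not enough for this. By (12), it occurs for every shear-free sphere in vacuum data, such as any round co-ordinate sphere in conformally flat vacuum data. We show that the higher derivatives of the area do single out the Schwarzschild horizon.

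Let $S$ be an embedded minimal sphere of area $4\pi$ in the initial data, and hold it fixed. Put $\bar{\mathcal A}=4\pi\rho^2$. By (12),

$$\dot{\mathcal A}=-4\pi+\frac14\int_SK^2dA-\frac12\int_S\big(R+|\sigma|^2\big)dA .\tag{26}$$

So $\dot{\mathcal A}(0)$ is below the Schwarzschild value $-4\pi$ unless $R=\sigma=0$ on $S$. In that case $\Delta R\ge0$, $k=\mathcal R/2$ and $R_{ab}R^{ab}\ge\frac32k^2$ on $S$. Then (5) gives

$$\ddot{\mathcal A}(0)\le-\frac32\int_Sk^2dA\le-6\pi .$$

The Schwarzschild value is $-6\pi$, and equality forces $k=1$. We may therefore assume that $S$ is a totally geodesic unit round sphere.

Identify neighbourhoods of $S$ and of the Schwarzschild throat using Gaussian normal co-ordinates of the initial metrics. Here $s$ denotes the initial signed distance from $S$. Put $e=h-\bar h$. Unless $e$ initially vanishes to infinite order on $S$, we have

$$e|_{\tau=0}=s^N\eta+O(s^{N+1}),\qquad N\ge2,$$

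where $\eta\not\equiv0$ is a symmetric tensor on $S$. Let $\ell\le\infty$ be the order to which the initial $R$ vanishes along $S$. If $\ell$ is finite, then $R\ge0$ makes it even, and the coefficient of $s^\ell$ is non-negative with positive average. Set $n=\min(\ell,2N-2)$.

Say that a smooth field has *order $j$* if it is $O((|s|+\sqrt\tau)^j)$. The derivative $\partial_s$ lowers the order by at most one, and angular derivatives do not lower it. We use the following rule, for any linear second order spatial operator $\mathcal L$ with smooth coefficients. If $\phi|_{\tau=0}$ has order $j$ and $(\partial_\tau-\mathcal L)\phi$ has order $j-2$, then $\phi$ has order $j$. This follows by computing the $\tau$-derivatives of $\phi$ at $\tau=0$ in turn.

Subtract the equations (5) for $h$ and $\bar h$. The rule shows that $e$ has order $N$, and then that $R-\bar R$ has order $\min(\ell,N)$. The Ricci and scalar curvatures differ from their linearisations about $\bar h$ by terms of order $2N-2$.

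Let $\langle\cdot\rangle$ denote the average over rotations, which commutes with linearisation about $\bar h$. Initially $\langle e\rangle=\omega(s)\,\bar r^2d\Omega^2$ with $\omega(0)=\omega'(0)=0$, and

$$\langle R\rangle=-2\omega''+(\text{terms linear in }\omega,\omega')+O(s^{2N-2}).$$

Hence $\omega=O(s^{n+2})$. Applying the rule to the averaged flow equation shows that $\langle e\rangle$ has order $n+2$.

Now put $E=\langle R-\bar R\rangle$. Averaging the difference of the scalar curvature equations gives

$$(\partial_\tau-\bar\Delta)E=2\big\langle|R_{ab}-\bar R_{ab}|^2_{\bar h}\big\rangle+\text{terms of order }n .\tag{27}$$

Indeed, the terms linear in $e$ average to expressions with at most two derivatives of $\langle e\rangle$. The term $(\Delta-\bar\Delta)(R-\bar R)$ has order $N+\min(\ell,N)-2\ge n$. All other omitted terms have order $2N-2$.

The displayed square has order $2N-4\ge n-2$, so $E$ has order $n$. Let $E_n(s,\tau)$ be its Taylor part of weight $n$, where $s$ has weight one and $\tau$ has weight two. By (27), this polynomial solves

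$$(\partial_\tau-\partial_s^2)E_n=Q,\qquad E_n(s,0)=c_1s^n,$$

with $c_1\ge0$, and $Q\ge0$ for $\tau\ge0$. If $n=\ell$, then $c_1>0$. If $n=2N-2$, then $Q\not\equiv0$, because the tangential part of $R_{ab}-\bar R_{ab}$ initially begins with $-\frac12N(N-1)s^{N-2}\eta$. In both cases Duhamel's formula gives $E_n(0,\tau)=c_2\tau^{n/2}$ with $c_2>0$.

The difference $\mathcal A-\bar{\mathcal A}$ has order $n+2$, as does $(R-\bar R)(dA-d\bar A)$. Therefore

$$\int_SR\,dA-\int_S\bar R\,d\bar A=4\pi c_2\tau^{n/2}+o(\tau^{n/2}).$$

It remains to bound $K^2$ in (26). It has order $2N-2$, which is negligible if $n<2N-2$. If $n=2N-2$, then $\ell>N-2$. Since initially $R=-N(N-1)s^{N-2}\operatorname{tr}\eta+O(s^{N-1})$, we get $\operatorname{tr}\eta=0$. At weight $N$, the tangential components of $e$ obey $\partial_\tau e_{ij}=\partial_s^2e_{ij}$, so they remain trace-free. The weight $N-1$ part of $K$ is half the $s$-derivative of this trace, and so it vanishes. Then $K^2$ has order $2N>n$.

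Dropping the shear in (26), we obtain

$$\frac d{d\tau}(\mathcal A-\bar{\mathcal A})\le-2\pi c_2\tau^{n/2}+o(\tau^{n/2}).$$

This proves the following.

*Let $S$ be any embedded minimal sphere in the initial data, and let $\bar{\mathcal A}(\tau)$ be the throat area of the Schwarzschild flow with the same initial area. Either the initial metric agrees with Schwarzschild to infinite order along $S$, or $\mathcal A-\bar{\mathcal A}$ has a first nonzero Taylor coefficient and that coefficient is negative. In particular, for real analytic data, $\mathcal A(\tau)<\bar{\mathcal A}(\tau)$ for all small $\tau>0$ unless a neighbourhood of $S$ is isometric to a neighbourhood of the Schwarzschild throat.*

## VI. Hawking Mass under Ricci Flow

The preceding results follow a surface from the initial time. We can also constrain a single time slice, by inserting (13) in the inverse mean curvature flow argument of Geroch, Jang and Wald [17]. Huisken and Koerber [18] insert a different pinching condition in the same evolution formula.

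Fix $0<\tau<T$ and an end of mass $M$. Let $S$ be a component of the outermost minimal surface of $h_{ab}(\tau)$, or a smooth outward minimising sphere with $\mathcal M_H>0$ that encloses this minimal surface. Write $\hat C=16\pi-\int K^2dA$. For connected surfaces $\hat C\ge C$, with equality for spheres.

Huisken and Ilmanen [11, Sections 4–7] construct a weak inverse mean curvature flow of connected surfaces from $S$ to infinity, with parameter $t$. We use the following properties of it.

1. The area grows as $e^t$, except at finitely many jumps over other horizon components. At these jumps neither $\mathcal A$ nor $\hat C$ decreases.
2. Formula (11) holds for almost every $t$, with $C=8\pi\chi-\int K^2dA$, where $\chi$ is the Euler characteristic.
3. Between the jumps, $\hat C(t_2)-\hat C(t_1)\ge\int_{t_1}^{t_2}\big(\int R\,dA-C/2\big)dt$ for all $t_1<t_2$.
4. The upper limit of $\sqrt{\mathcal A}\,\hat C/64\pi^{3/2}$ as $t\to\infty$ is at most $M$.

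By the second property, (13) holds for almost every $t$. So

$$\int R\,dA-\frac C2\ \ge\ \frac{2\mathcal A}\tau F\Big(\frac{\tau C}{4\mathcal A}\Big)-\frac C2 .$$

Since $F'<1$, the right side decreases with $C$, and we may replace $C$ by $\hat C$ there. Between jumps, $\hat C$ is therefore bounded below by the solution of

$$\frac{d\hat C}{dt}=-\frac{1-f(x)}2\,\hat C,\qquad\frac{d\mathcal A}{dt}=\mathcal A,\qquad x=\frac{\tau\hat C}{4\mathcal A}.\tag{28}$$

Along (28), $\log(\sqrt{\mathcal A}\,\hat C)$ has derivative $f/2$ and $\log x$ has derivative $-(3-f)/2$. So (28) conserves

$$\mathcal M_\tau=\frac{\sqrt{\mathcal A}\,\hat C}{64\pi^{3/2}}\,\exp\int_0^x\frac{f(x')}{3-f(x')}\,\frac{dx'}{x'} .$$

This quantity increases with $\hat C$. It also increases with $\mathcal A$, because $f/(3-f)<1/2$. Hence it is non-decreasing along the weak flow, including at the jumps. As $t\to\infty$ we have $x\to0$, since $0<\hat C\le16\pi$. The fourth property now gives

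$$M\ \ge\ \mathcal M_H(S)\,\exp\int_0^{\tau C/4\mathcal A}\frac{f(x)}{3-f(x)}\,\frac{dx}x .\tag{29}$$

*The Penrose inequality at time $\tau$:* A horizon component has $C=16\pi$ and $\mathcal M_H^2=\mathcal A/16\pi$, so the square of (29) is (4). The Schwarzschild throat has $\bar{\mathcal A}=16\pi M^2-4\pi\tau+O(\tau^2)$. The coefficient $4\pi$ in (4) is therefore sharp.

By (9), the exponential in (4) is at least $(1+19x/12)^{10/19}\ge\sqrt{1+5x/3}$, where $x=4\pi\tau/\mathcal A$. This gives the weaker but elementary form

$$\mathcal A\,\Big(\mathcal A+\frac{20\pi}3\,\tau\Big)\le(16\pi M^2)^2 .$$

## VII. Conclusion

We have strengthened the inequality of Samuel and Roy Chowdhury by keeping the scalar curvature that the flow creates. The new inequality (2) needs no further hypothesis, and its factor $1+f$ is optimal at both ends of its range. The same curvature accounts for part of the conserved ADM mass. As (4) shows, this lowers the entropy that a black hole can have at a given energy.

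In spherical symmetry the result is exact: the Schwarzschild flow has the largest horizon at every time, and no finite lifetime exceeds its own. Without symmetry we have proved the comparison to all orders at $\tau=0$, and we have placed the best lifetime constant between $8/3$ and $3$.

We have not proved the comparison for all times without symmetry. Our expansion also leaves undecided smooth data that agree with Schwarzschild to infinite order along the horizon but differ elsewhere. We conjecture that (21) holds in general for the least area of a non-contractible sphere. This would make $T_S/m^2$ the best lifetime constant.
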